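\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}{Question}

\newcommand{\Br}{\mathrm{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}

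\title[The four-strand braid group in every characteristic]{A faithful representation of the four-strand braid group in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braid groups are linear in characteristic zero, by theorems of Bigelow and Krammer.
We prove that the braid group on four strands is linear in every characteristic, and that so is the automorphism group of the free group of rank two. This settles the first open case of a problem raised by Button.
Both results come from an explicit $8$-dimensional representation of the affine Artin group of type $\widetilde{C}_2$, which is of Burau type and has two noncommuting parameters. We rewrite words into a reduced form to show that, over any field, the degree of a matrix in this representation equals a relative word length.
\end{abstract}

\maketitle
\tableofcontents

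\section{Introduction}

A group is \emph{linear in characteristic $p$} if it embeds in $\GL_d(K)$ for some $d$ and some field $K$ of characteristic $p$. For the braid group
\[
\Br_n=\big\langle\,\sigma_1,\dots,\sigma_{n-1}\ \big\vert\ \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\quad \sigma_i\sigma_j=\sigma_j\sigma_i\text{ for }|i-j|>1\,\big\rangle,
\]
linearity in characteristic zero was proved by Krammer for $n=4$ \cite{Kra00}, and then by Bigelow \cite{Big01} and Krammer \cite{Kra02} for all $n$. Four strands is the first difficult case, since $\Br_3$ is virtually the product of a free group and $\bZ$. This case is also of independent interest: Dyer, Formanek and Grossman \cite{DFG82} identified the quotient of $\Br_4$ by its centre with a subgroup of index two in $\Aut(F_2)$, whereas $\Aut(F_r)$ is not linear over any field when $r\geq3$ \cite{FP92}.

The proofs of Bigelow and Krammer rest on positivity. Certain sums cannot vanish because their terms have the same sign, and this information is lost modulo a prime. The loss can be real. The Burau representation of $\Br_4$ is faithful in characteristic zero, by recent work of Bharathram, Birman and Brendle \cite{BBB26}. It has a kernel modulo $2$ and $3$, by work of Cooper and Long \cite{CL97,CL98}, and modulo $5$, by work of Gibson, Williamson and Yacobi \cite{GWY23}. Constraints on its kernel modulo other primes can be found in \cite{BBT19,Dat22}.

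There are also obstructions that apply to all representations at once. Button \cite{But16} showed that the mapping class group of a surface of genus at least three is not linear in any positive characteristic. In the same article he pointed out that the following is open for every $n\geq4$.

\begin{prob}[Button]\label{prob:button}
Does $\Br_n$ have a faithful finite-dimensional representation over a field of positive characteristic?
\end{prob}

We answer Problem~\ref{prob:button} affirmatively for $n=4$, for all primes simultaneously. For $n\geq5$ the problem remains open.

Most of the work takes place in an affine Artin group, which has finite index in $\Br_4$ modulo its centre. We represent it by $4\times4$ matrices over a noncommutative ring, itself a ring of $2\times 2$ matrices. Section~\ref{sec:ring} gives a criterion for a product of matrices over this ring to be nonzero, which takes the place of positivity. Section~\ref{sec:rank_two} checks the hypothesis of the criterion on the subgroups generated by two standard generators. Section~\ref{sec:degree} combines the two to prove faithfulness, and Section~\ref{sec:consequences} returns to $\Br_4$ and $\Aut(F_2)$.

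\medbreak

The representation is described in Section~\ref{subsec:intro_rep} and the main results in Section~\ref{subsec:intro_degree}. Some open questions are collected in Section~\ref{subsec:intro_questions}.

\subsection{A representation with two noncommuting parameters}\label{subsec:intro_rep}

The \emph{Artin group of type $\widetilde{C}_2$} is
\[
A\coloneqq\big\langle\, x,y,z\ \big\vert\ xyxy=yxyx,\quad zyzy=yzyz,\quad xz=zx\,\big\rangle .
\]
Throughout, $\Bbbk$ is an arbitrary field and
\[
\Lambda\coloneqq\Bbbk[a^{\pm1},q_1^{\pm1},q_2^{\pm1},t_1,t_2,c].
\]
Our two parameters are the matrices
\begin{equation}\label{eq:parameters}
q\coloneqq\begin{pmatrix}q_1&0\\0&q_2\end{pmatrix}
\quad\text{and}\quad
t\coloneqq\begin{pmatrix}t_1&c\\c&t_2\end{pmatrix}.
\end{equation}

\begin{defn}\label{defn:rho}
The representation $\rho\colon A\to\GL_8(\Lambda)$ is given by
\[
\rho(x)=\begin{pmatrix}0&-1&0&0\\1&a&0&0\\0&0&0&-1\\0&0&1&a\end{pmatrix},
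\quad
\rho(y)=\begin{pmatrix}q&-a&-a&t\\0&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},
\quad
\rho(z)=\begin{pmatrix}0&0&-1&0\\0&0&0&-1\\1&0&a&0\\0&1&0&a\end{pmatrix}.
\]
Each entry is a $2\times2$ block, and all blocks other than $q$ and $t$ are scalar.
\end{defn}

The relations of $A$ are verified in Lemma~\ref{lem:relations}. If $q$ and $t$ were scalars, $\rho$ would factor through a Hecke algebra, like Squier's generalized Burau representations of Artin groups \cite{Squ88}. Replacing the parameters of a Burau-type representation by matrices is an idea familiar from the Long--Moody construction \cite{Lon94}. What matters here is that the relations of $A$ hold without any relation between $q$ and $t$.

\subsection{A degree formula and consequences}\label{subsec:intro_degree}

Consider the subgroups
\[
A_x\coloneqq\langle x,y\rangle,\qquad A_z\coloneqq\langle y,z\rangle\qquad\text{and}\qquad H\coloneqq\langle x,z\rangle .
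\]

\begin{defn}\label{defn:length}
A \emph{factorization} of $w\in A$ of \emph{length} $r\geq0$ is an expression
\[
w=h_0\,g_1\,h_1\,g_2\cdots g_r\,h_r\qquad\text{with } h_i\in H\text{ and } g_i\in A_x\cup A_z .
\]
We denote by $\ell(w)$ the least length of a factorization of $w$.
\end{defn}

The \emph{degree} of a nonzero matrix over $\Lambda$ is the largest total degree of its entries in the variables $t_1$, $t_2$ and $c$.

\begin{maintheorem}[Theorem~\ref{thm:degree}]\label{main:degree}
Over any field $\Bbbk$, we have $\deg\rho(w)=\ell(w)$ for all $w\in A$, and the representation $\rho\colon A\to\GL_8(\Lambda)$ is faithful.
\end{maintheorem}

Reading a length function from the degree in one parameter follows Krammer \cite{Kra00,Kra02}. Writing the leading coefficient as a product, with one term for each factor of a word, goes back to Shalen's work on amalgamated products \cite{Sha79}. In Shalen's setting the terms are nonzero scalars. Here they are $2\times 2$ matrices depending on $q$, so their product could vanish. However, consecutive terms are separated by the parameter $t$, and we show that this makes them behave as if they depended on independent copies of $q$.

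Since the group $A$ has index $12$ in $\Br_4$ modulo its centre, we obtain the answer to Problem~\ref{prob:button} by induction of representations.

\begin{maincorollary}[Theorem~\ref{thm:consequences}]\label{main:braid}
Over any field $\Bbbk$, there are embeddings
\[
\Br_4\hookrightarrow\GL_{96}(\Lambda)\qquad\text{and}\qquad\Aut(F_2)\hookrightarrow\GL_{192}(\Lambda).
\]
In particular, $\Br_4$ and $\Aut(F_2)$ are linear in characteristic $p$ for every prime $p$.
\end{maincorollary}

The same conclusion holds for the mapping class group of the five-punctured sphere. The proof of Theorem~\ref{main:degree} is self-contained and makes no use of Burau or Lawrence--Krammer faithfulness, so that for $\Bbbk=\mathbb{Q}$ it also gives another proof of the linearity of $\Br_4$.

\subsection{Further questions}\label{subsec:intro_questions}

\subsubsection{More strands}

For every $n\geq4$, the Artin group of type $\widetilde{C}_{n-2}$ has finite index in $\Br_n$ modulo its centre \cite{CC05}. For $n\geq5$ its presentation contains braid relations of length three, to which the computation of Lemma~\ref{lem:relations} does not apply.

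\begin{quest}
Is there an analogue of $\rho$ in type $\widetilde{C}_3$? Is $\Br_5$ linear in positive characteristic?
\end{quest}

\subsubsection{Fewer parameters}

Our proof needs $q$ and $t$ not to commute (see Remark~\ref{rem:commutative}), but we do not know whether the result does. We have also made no attempt to minimize the number of indeterminates.

\begin{quest}
Take $q$ and $t$ to be commuting indeterminates in Definition~\ref{defn:rho}. In which characteristics is the resulting $4$-dimensional representation faithful? Is $\Br_4$ linear over a field of transcendence degree one over $\bF_p$?
\end{quest}

\section{Products of nondegenerate matrices}\label{sec:ring}

This section introduces the coefficient ring of $\rho$ and proves the non-vanishing criterion, Proposition~\ref{prop:admissible}. No group theory is involved.

\subsection{The coefficient ring}

Set $F\coloneqq\Bbbk(a)$, and let $L\coloneqq F(q)$ be a field of rational functions in one variable. In accordance with \eqref{eq:parameters}, we identify $f\in L$ with the matrix $\diag(f(q_1),f(q_2))$. Let
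\[
R\subset\Mat_2\big(F(q_1,q_2)[t_1,t_2,c]\big)
\]
be the subring generated by $L$ and $t$. It is graded by the total degree in $t_1,t_2,c$. The degree zero part is $L$, the element $t$ has degree one, and the subfield $F$ is central.

\begin{lem}\label{lem:domain}
The ring $R$ has no zero divisors.
\end{lem}

\begin{proof}
Let $f\mapsto\bar f$ be the $F$-algebra involution of $F(q_1,q_2)[t_1,t_2]$ that exchanges the indices $1$ and $2$. Put $D(f)=\diag(f,\bar f)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $JD(f)=D(\bar f)J$ and $t=D(t_1)+cJ$, and every element of $L$ is of the form $D(f)$. Hence every element of $R$ is a finite sum $\sum_nD(f_n)J^nc^n$. If the element is nonzero, its leading coefficient as a polynomial in $c$ has determinant $\pm f_n\bar f_n\neq0$. A product of two such coefficients is nonzero.
\end{proof}

From now on, the size of a matrix refers to its size over $R$. Elements of $R^2$ are columns, $e_1,e_2$ is the standard basis, and ${}^\tp$ denotes the transpose. For a matrix $N$ over $R$ and $\phi\in R$, the matrices $N\phi$ and $\phi N$ are defined entrywise.

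\subsection{A non-vanishing criterion}

\begin{defn}
A matrix $N$ over $R$ with two rows is \emph{nondegenerate} if $\lambda N\neq0$ for every nonzero row $\lambda\in F^{1\times2}$. A vector $v\in R^2$ is \emph{admissible} if
\[
v=N_1t\,N_2t\cdots N_mt\,\xi\,\phi
\]
for some $m\geq0$, nondegenerate $N_1,\dots,N_m\in\Mat_2(L)$, nondegenerate $\xi\in L^2$ and nonzero $\phi\in R$.
\end{defn}

We stress that $\lambda$ has entries in $F$, not in $L$. Thus a column is nondegenerate when its two entries are linearly independent over $F$, as for $(1,q)^\tp$, and a nondegenerate matrix in $\Mat_2(L)$ need not be invertible.

\begin{prop}\label{prop:admissible}
Every admissible vector is nondegenerate.
\end{prop}

The proof uses two devices from polynomial identity testing. One is to cut a product of $2\times2$ matrices at its singular factors \cite{SSS09}, and the other is to use matrix substitutions to give different values to a variable at different positions of a word \cite{FS13}.

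\begin{proof}
We claim that
\begin{equation}\label{eq:scalar_nonzero}
\psi\coloneqq\eta\,t\,N_1t\cdots N_mt\,\xi\neq0
\end{equation}
whenever $m\geq0$, the row $\eta\in L^{1\times2}$ is nonzero, and $N_1,\dots,N_m\in\Mat_2(L)$ and $\xi\in L^2$ are nondegenerate. This implies the proposition. Indeed, by Lemma~\ref{lem:domain} we may assume $\phi=1$. The vector $\xi$ is nondegenerate by assumption, and for $m\geq1$ we apply the claim to the nonzero row $\lambda N_1$ and the matrices $N_2,\dots,N_m$.

We prove \eqref{eq:scalar_nonzero} by induction on $m$. Suppose first that some $N_i$ is singular. Then it has rank one, so $N_i=\xi'\eta'$ for a column $\xi'$ and a nonzero row $\eta'$ over $L$. The column $\xi'$ is nondegenerate because $N_i$ is. Therefore
\[
\psi=\big(\eta\,t\,N_1t\cdots N_{i-1}t\,\xi'\big)\big(\eta'\,t\,N_{i+1}t\cdots N_mt\,\xi\big)
\]
is nonzero, by induction and Lemma~\ref{lem:domain}.

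Suppose now that all the $N_i$ are invertible, which includes the case $m=0$. For $f_0,\dots,f_{m+1}\in L$, the upper right entry of the $2\times2$ matrix $f_0\,t\,f_1\,t\cdots t\,f_{m+1}$ is a sum over the sequences $(i_0,\dots,i_{m+1})$ in $\{1,2\}$ with $i_0=1$ and $i_{m+1}=2$. Only the sequence $(1,\dots,1,2)$ contributes to the monomial $t_1^mc$, and its contribution is $f_0(q_1)\cdots f_m(q_1)f_{m+1}(q_2)$. Hence the coefficient of $t_1^mc$ in the upper right entry of $\psi$ is
\[
\mu_1(q_1)\,\xi_1(q_2)+\mu_2(q_1)\,\xi_2(q_2),\qquad\text{where }(\mu_1,\mu_2)\coloneqq\eta N_1\cdots N_m\neq0 .
\]
Assume that this coefficient vanishes. Since $\xi_1$ and $\xi_2$ are nonzero, so are $\mu_1$ and $\mu_2$, and
\[
\xi_1(q_2)/\xi_2(q_2)=-\mu_2(q_1)/\mu_1(q_1)\in F(q_1)\cap F(q_2)=F .
\]
This contradicts the nondegeneracy of $\xi$.
\end{proof}

\begin{rem}\label{rem:commutative}
For $\eta=(q,-1)$ and $\xi=(1,q)^\tp$ we have $\eta\,t\,\xi=qt-tq$. So the proposition fails if $q$ and $t$ commute.
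\end{rem}

\section{The representation on the subgroups of rank two}\label{sec:rank_two}

For $g\in A_x$, the degree one part of $\rho(g)$ is encoded by a matrix $M(g)\in\Mat_2(L)$, defined in \eqref{eq:block} below. The purpose of this section is to show that $M(g)$ is nondegenerate unless $g$ is very short. Write $\sX\coloneqq\langle x\rangle$ and $\sY\coloneqq\langle y\rangle$, so that for instance $\sX\sY\sX=\{x^iy^jx^k\mid i,j,k\in\bZ\}$.

\begin{prop}\label{prop:rank_two}
Let $g\in A_x$.
\begin{enumerate}
\item\label{it:column} If $g\notin\sX\sY\sX\sY$, then the column $M(g)e_1$ is nondegenerate.
\item\label{it:matrix} If $g\notin\sX\sY\sX$, then the matrix $M(g)$ is nondegenerate.
\end{enumerate}
\end{prop}

We check that $\rho$ is well defined in Section~\ref{subsec:relations} and compute $M$ in Section~\ref{subsec:cocycle}. The proposition is proved in Section~\ref{subsec:proof_rank_two}.

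\subsection{The defining relations}\label{subsec:relations}

Set
\[
U\coloneqq\begin{pmatrix}0&-1\\1&a\end{pmatrix}\qquad\text{and}\qquad E\coloneqq e_1e_2^\tp=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
so that $Ue_1=e_2$ and $U^2-aU=-1$. For $k\in\bZ$, define $[k]\in\Bbbk[a]$ by $[0]=0$, $[1]=1$ and $[k+1]=a[k]-[k-1]$. Then
\begin{equation}\label{eq:powers}
U^k=\begin{pmatrix}-[k-1]&-[k]\\ {[k]}&[k+1]\end{pmatrix}.
\end{equation}
For $k>0$, the polynomial $[k]=-[-k]$ is monic of degree $k-1$. Hence $[k]\neq0$ for all $k\neq0$, whatever the characteristic. Likewise $(n)_q\coloneqq(q^n-1)/(q-1)\in L$ is nonzero for all $n\neq0$.

We label the standard basis of $R^4$ by $e_1\otimes e_1$, $e_2\otimes e_1$, $e_1\otimes e_2$, $e_2\otimes e_2$, in this order. Kronecker products of matrices or vectors will only be used when one of the two factors has entries in the central subfield $F$. With this convention,
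\[
\rho(x)=U\otimes1\qquad\text{and}\qquad\rho(z)=1\otimes U .
\]
Let $\tau$ be the flip $e_i\otimes e_j\mapsto e_j\otimes e_i$. Conjugation by $\tau$ exchanges $\rho(x)$ and $\rho(z)$, and fixes $\rho(y)$.

\begin{lem}\label{lem:relations}
The matrices of Definition~\ref{defn:rho} define a homomorphism from $A$ to $\GL_4(R)\cap\GL_8(\Lambda)$.
\end{lem}

\begin{proof}
The three matrices are invertible over both rings, and $\rho(x)$ commutes with $\rho(z)$. Put $X=\rho(x)$ and $N=\rho(y)-1$. The matrix $N$ is the product of the column $e_1\otimes e_1$ and the row $(q-1,-a,-a,t)$. As $X(e_1\otimes e_1)=e_2\otimes e_1$, we get $NXN=-aN$, and thus
\[
\rho(y)\rho(x)\rho(y)=X+XN+NX-aN .
\]
The commutator of $X$ with the right-hand side is $(X^2-aX)N-N(X^2-aX)$, which vanishes because $X^2-aX=-1$. This gives the relation $xyxy=yxyx$. Conjugating by $\tau$ gives the relation $zyzy=yzyz$.
\end{proof}

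\subsection{The degree one part}\label{subsec:cocycle}

For $g\in A_x$ we can write, in a unique way,
\begin{equation}\label{eq:block}
\rho(g)=\begin{pmatrix}B(g)&M_0(g)+M(g)\,t\\0&C(g)\end{pmatrix}
\end{equation}
with $B(g)\in\GL_2(L)$, $C(g)\in\GL_2(F)$ and $M_0(g),M(g)\in\Mat_2(L)$. Indeed, since $F$ is central, the matrices of this shape form a group, and it contains $\rho(x)$ and $\rho(y)$. The maps $B$ and $C$ are homomorphisms, and
\begin{equation}\label{eq:cocycle}
M(gg')=B(g)M(g')+M(g)C(g').
\end{equation}
On the generators,
\[
B(x)=C(x)=U,\quad M(x)=0,\qquad B(y)=\begin{pmatrix}q&-a\\0&1\end{pmatrix},\quad C(y)=1,\quad M(y)=E .
\]
Since $B(y)E=qE$, it follows that
\begin{equation}\label{eq:M_values}
M(y^n)=(n)_qE\qquad\text{and}\qquad M(x^jgx^k)=U^jM(g)U^k .
\end{equation}

Let $\iota$ be the automorphism of $A$ that exchanges $x$ and $z$ and fixes $y$, so that $\rho(\iota(w))=\tau\rho(w)\tau$. For $g\in A_x\cup A_z$, the matrix $\rho(g)$ has degree at most one. Its homogeneous part of degree one is
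\begin{equation}\label{eq:rho_one}
\rho_1(g)=\begin{cases}\big(M(g)\otimes E\big)\,t&\text{if }g\in A_x,\\[.5ex] \big(E\otimes M(\iota(g))\big)\,t&\text{if }g\in A_z.\end{cases}
\end{equation}

The first column of $M(g)$ can be expressed through the vector
\[
b\coloneqq q\,Ue_1+U^{-1}e_1=(a,\,q-1)^\tp,
\]
which is fixed by $B(y)$.

\begin{lem}\label{lem:coboundary}
Let $\delta=(q-1)^2+a^2q$. For all $g\in A_x$ we have $\delta\,M(g)e_1=C(g)b-B(g)b$.
\end{lem}

\begin{proof}
The matrix
\[
P\coloneqq qU+U^{-1}=\begin{pmatrix}a&1-q\\q-1&aq\end{pmatrix}
\]
commutes with $U$, hence with every $C(g)$. The map $g\mapsto PC(g)-B(g)P$ satisfies the identity \eqref{eq:cocycle}. It vanishes at $x$, and at $y$ it takes the value $e_1(1-q,\,a)P=\delta E$. It therefore coincides with $\delta M$. It remains to note that $Pe_1=b$.
\end{proof}

\subsection{Proof of nondegeneracy}\label{subsec:proof_rank_two}

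The main step is the following lemma, in which we keep track of the row $\lambda$ for the sake of the induction.

\begin{lem}\label{lem:degenerate_pairs}
Let $g\in A_x$ and let $\lambda\in F^{1\times2}$ be nonzero. If $\lambda B(g)b=\lambda C(g)b$, then
\begin{equation}\label{eq:conclusion}
g\in\sX\sY,\quad\text{or}\quad g\in x^j\,\sY\sX\sY\text{ for some $j\in\bZ$ such that }\lambda U^je_1=0 .
\end{equation}
\end{lem}

\begin{proof}
Consider the following reversible moves on pairs $(\lambda,g)$:
\begin{itemize}
\item[(M1)] replace $(\lambda,g)$ by $(\lambda,gy^{\pm1})$;
\item[(M2)] replace $(\lambda,g)$ by $(\lambda U^{-i},x^ig)$, for some $i\in\bZ$;
\item[(M3)] if $\lambda e_1=0$, replace $(\lambda,g)$ by $(\lambda,y^{\pm1}g)$.
\end{itemize}
They preserve the hypothesis, because $C(y)=1$, $B(y)b=b$, $B(x)=C(x)=U$ and $e_2^\tp B(y)=e_2^\tp$. They also preserve \eqref{eq:conclusion}. This is immediate for (M1) and (M2). If $\lambda e_1=0$, then $\lambda U^je_1$ is a nonzero multiple of $[j]$ by \eqref{eq:powers}, and so vanishes only for $j=0$. In that case \eqref{eq:conclusion} just says that $g\in\sY\sX\sY$, which is invariant under (M3).

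Put $s=xy$ and $\Delta=s^2$. The group $A_x$ is generated by $x$ and $s$, and $\Delta$ is central in it. We may thus write
\[
g=x^{k_0}\,s\,x^{k_1}\,s\cdots s\,x^{k_m}\,\Delta^n\qquad\text{with }m\geq0\text{ and }k_i,n\in\bZ .
\]
We argue by induction on $m$, and by (M2) we assume that $k_0=0$. We have
\[
S\coloneqq B(s)=\begin{pmatrix}0&-1\\q&0\end{pmatrix}=q\,e_2e_1^\tp-e_1e_2^\tp\qquad\text{and}\qquad B(\Delta)=-q .
\]
Since $C(g)$ has entries in $F$, the hypothesis gives
\begin{equation}\label{eq:two_terms}
\lambda B(g)b\in F+Fq .
\end{equation}

\medbreak
\noindent\textbf{Step 1: the case $m=0$.}
Here $g=\Delta^n$ and
\[
\lambda B(g)b=(-1)^n\big(q^{n+1}\,\lambda Ue_1+q^n\,\lambda U^{-1}e_1\big).
\]
The vectors $Ue_1=e_2$ and $U^{-1}e_1=ae_1-e_2$ form a basis of $F^2$, so the two coefficients are not both zero. By \eqref{eq:two_terms}, either $n=0$, or $n=\pm1$ and $\lambda U^ne_1=0$. As $\Delta=x\cdot yxy$ and $\Delta^{-1}=x^{-1}\cdot y^{-1}x^{-1}y^{-1}$, the conclusion \eqref{eq:conclusion} holds in each case.

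\medbreak
\noindent\textbf{Step 2: reductions.}
Let $m\geq1$. In each of the following situations we can decrease $m$, and conclude by induction.
\begin{itemize}
\item If $k_i=0$ for some $0<i<m$, use $s^2=\Delta$.
\item If $k_m=0$ or $k_m=1$, apply (M1) and use $sy^{-1}=x$ or $sxy=\Delta$, respectively.
\item If $\lambda e_1=0$, apply (M3) and use $ys=x^{-1}\Delta$.
\item If $\lambda e_2=0$, apply (M2) to pass to $(\lambda U,x^{-1}g)$. Since $\lambda Ue_1=0$, we can then apply (M3) and use $y^{-1}x^{-1}s=1$.
\end{itemize}

\medbreak
\noindent\textbf{Step 3: the remaining case.}
Suppose that $m\geq1$ and that none of these reductions applies. Then $\lambda B(g)b=(-q)^nf$, where
\[
f=\lambda\,SU^{k_1}\,SU^{k_2}\cdots SU^{k_m}\,\big(q\,e_2+U^{-1}e_1\big)\in F[q].
\]
By \eqref{eq:powers}, the coefficient of $q^{m+1}$ in $f$ and the constant term of $f$ are, respectively,
\[
(-1)^m\,(\lambda e_2)\,[k_1]\cdots[k_{m-1}]\,[k_m]
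\qquad\text{and}\qquad
(-1)^m\,(\lambda e_1)\,[k_1]\cdots[k_{m-1}]\,[k_m-1].
\]
Both are nonzero. So $\lambda B(g)b$ involves two powers of $q$ whose exponents differ by $m+1\geq2$, which contradicts \eqref{eq:two_terms}. Hence this case does not occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank_two}]
If $\lambda M(g)e_1=0$ for some nonzero $\lambda\in F^{1\times2}$, then $g\in\sX\sY\sX\sY$ by Lemmas~\ref{lem:coboundary} and~\ref{lem:degenerate_pairs}. This proves \eqref{it:column}.

A matrix with a nondegenerate column is nondegenerate, so \eqref{it:matrix} follows from \eqref{it:column} unless $g=x^jy^nx^ky^m$. In that case $n$, $k$ and $m$ are nonzero, since $g\notin\sX\sY\sX$. By \eqref{eq:cocycle} and \eqref{eq:M_values},
\[
U^{-j}M(g)=(m)_q\,B(y)^nU^kE+(n)_q\,EU^k=\begin{pmatrix}(n)_q[k]&*\\0&(m)_q[k]\end{pmatrix}.
\]
Thus $M(g)$ is invertible, and in particular nondegenerate.
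\end{proof}

\section{Reduced factorizations and the degree formula}\label{sec:degree}

We now come to the main result.

\begin{thm}\label{thm:degree}
For all $w\in A$ we have $\deg\rho(w)=\ell(w)$. The representation $\rho$ is faithful.
\end{thm}

Proposition~\ref{prop:rank_two} leaves out the elements of $\sX\sY\sX\sY$. In Section~\ref{subsec:reduced} we show that factorizations can be rewritten so that these exceptions never arise where they would matter. The leading term of $\rho(w)$ is then analysed in Section~\ref{subsec:proof_degree}.

\subsection{Rewriting factorizations}\label{subsec:reduced}

Given a factorization $w=h_0g_1h_1\cdots g_rh_r$ as in Definition~\ref{defn:length}, we write $h_i=x^{k_i}z^{l_i}$ with $k_i,l_i\in\bZ$. Its \emph{weight} is the sum of $2^{-i}$ over all $i$ such that $g_i\in\sY$.

\begin{defn}
A factorization of $w$ is \emph{reduced} if it has length $\ell(w)$, and its weight is maximal among the factorizations of $w$ of that length.
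\end{defn}

For a given length the weight takes finitely many values, so every element of $A$ has a reduced factorization.

\begin{lem}\label{lem:reduced}
A reduced factorization has the following properties.
\begin{itemize}
\item[(R1)] No $g_i$ is trivial.
\item[(R2)] If $g_i,g_{i+1}\in A_x$, then $l_i\neq0$.
\item[(R3)] If $g_i\in A_x\setminus\sY$, then $g_i\notin\sX\sY\sX$.
\item[(R4)] If $g_i\in A_x\setminus\sY$ and $g_{i+1}\in A_z$, then $g_ix^{k_i}\notin\sX\sY\sX\sY$.
\end{itemize}
The same holds with the roles of $(x,k_i)$ and $(z,l_i)$ exchanged.
\end{lem}

\begin{proof}
If $g_i=1$, then $h_{i-1}g_ih_i\in H$. If $g_i,g_{i+1}\in A_x$ and $l_i=0$, then $g_ih_ig_{i+1}\in A_x$. Either way the factorization can be shortened, which proves (R1) and (R2).

If $g_i=x^jy^nx^k\notin\sY$, we replace $g_i$ by $y^n$ and absorb the powers of $x$ into $h_{i-1}$ and $h_i$. This keeps the length and increases the weight, which proves (R3).

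Finally, suppose that $g_i\notin\sY$, that $g_{i+1}\in A_z$ and that $g_ix^{k_i}=x^jy^nx^ky^m$. Then
\[
h_{i-1}\cdot g_i\cdot h_i\cdot g_{i+1}=(h_{i-1}x^j)\cdot y^n\cdot x^k\cdot(y^mz^{l_i}g_{i+1}),
\]
and the last factor lies in $A_z$. We obtain a factorization of the same length, whose weight is larger by at least $2^{-i}-2^{-i-1}>0$. This proves (R4). The last assertion follows by applying $\iota$.
\end{proof}

\subsection{Proof of the degree formula}\label{subsec:proof_degree}

Fix a reduced factorization $w=h_0g_1h_1\cdots g_rh_r$ with $r\geq1$. We say that $g_i$ has \emph{type $y$} if $g_i\in\sY$. To every other $g_i$ we assign \emph{type $x$} or \emph{type $z$}, in such a way that it lies in $A_x$ or in $A_z$, respectively.

\begin{lem}\label{lem:leading_term}
There is a vector $u\in R^4$ such that, for all $1\leq i\leq r$, the vector
\[
u_i\coloneqq\rho_1(g_i)\rho(h_i)\,\rho_1(g_{i+1})\rho(h_{i+1})\cdots\rho_1(g_r)\rho(h_r)\,u
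\]
has the form
\[
u_i=\begin{cases}
v\otimes e_1\text{ with $v$ admissible}&\text{if $g_i$ has type $x$},\\
(e_1\otimes e_1)\,\phi\text{ with }\phi\in R\setminus\{0\}&\text{if $g_i$ has type $y$},\\
e_1\otimes v\text{ with $v$ admissible}&\text{if $g_i$ has type $z$}.
\end{cases}
\]
In particular, $u_1\neq0$.
\end{lem}

\begin{proof}
We use repeatedly that $R$ has no zero divisors, and that by Proposition~\ref{prop:admissible},
\begin{equation}\label{eq:second_entry}
e_2^\tp U^kv\neq0\qquad\text{for all admissible $v$ and all }k\in\bZ .
\end{equation}
We argue by descending induction on $i$. The statement and Lemma~\ref{lem:reduced} are symmetric in $x$ and $z$, so at each step we may assume that $g_i$ has type $x$ or $y$. Then $\rho_1(g_i)=(M(g_i)\otimes E)\,t$ by \eqref{eq:rho_one}. In type $x$, the matrix $M(g_i)$ is nondegenerate by (R3) and Proposition~\ref{prop:rank_two}\eqref{it:matrix}. In type $y$, we have $g_i=y^n$ with $n\neq0$ by (R1), and $M(g_i)=(n)_q\,e_1e_2^\tp$.

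For $i=r$, choose $u$ such that $\rho(h_r)u=\xi\otimes e_2$, where $\xi=(1,q)^\tp$. Then $u_r=(M(g_r)\,t\,\xi)\otimes e_1$. In type $x$ the first factor is admissible, and in type $y$ it equals $e_1\,(n)_q\,t\,q$.

Now let $i<r$, and abbreviate $k=k_i$ and $l=l_i$, so that $\rho(h_i)=U^k\otimes U^l$.

\medbreak
\noindent\textbf{Case 1: $g_{i+1}$ has type $x$.}
Then $u_{i+1}=v\otimes e_1$ with $v$ admissible, and $l\neq0$ by (R2). Since $EU^le_1=[l]\,e_1$, we get
\[
u_i=\big(M(g_i)U^k\,t\,v\,[l]\big)\otimes e_1 .
\]
If $g_i$ has type $x$, the matrix $M(g_i)U^k$ is nondegenerate, so the first factor is admissible. If $g_i$ has type $y$, the first factor is $e_1\phi$ with $\phi=(n)_q\,t\,(e_2^\tp U^kv)\,[l]$, which is nonzero by \eqref{eq:second_entry}.

\medbreak
\noindent\textbf{Case 2: $g_{i+1}$ has type $y$ or $z$.}
Then $g_{i+1}\in A_z$ and $u_{i+1}=e_1\otimes v$ for some $v\in R^2$, so that
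\[
u_i=\big(M(g_i)U^ke_1\,t\,\psi\big)\otimes e_1,\qquad\text{where }\psi\coloneqq e_2^\tp U^lv .
\]
We check that $\psi\neq0$. If $g_{i+1}$ has type $z$, this is \eqref{eq:second_entry}. If $g_{i+1}$ has type $y$, then $v=e_1\phi$ with $\phi\neq0$, and $l\neq0$ by (R2), so $\psi=[l]\,\phi\neq0$.

If $g_i$ has type $x$, the column $M(g_i)U^ke_1=M(g_ix^k)e_1$ is nondegenerate by (R4) and Proposition~\ref{prop:rank_two}\eqref{it:column}. Hence the first factor of $u_i$ is admissible. If $g_i$ has type $y$, then $g_i$ and $g_{i+1}$ both lie in $A_z$, so $k\neq0$ by the symmetric version of (R2). The first factor of $u_i$ is then $e_1$ times the nonzero element $(n)_q\,[k]\,t\,\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If $\ell(w)=0$, then $w\in H$ and $\rho(w)$ has degree zero. Otherwise, take a reduced factorization of $w$, of length $r=\ell(w)\geq1$. Each $\rho(h_i)$ has degree zero and each $\rho(g_i)$ has degree at most one. So $\deg\rho(w)\leq r$, and the homogeneous part of degree $r$ of $\rho(w)$ is
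\[
\rho(h_0)\,\rho_1(g_1)\rho(h_1)\cdots\rho_1(g_r)\rho(h_r).
\]
By Lemma~\ref{lem:leading_term}, this matrix sends $u$ to $\rho(h_0)u_1\neq0$. Hence $\deg\rho(w)=r$.

Suppose that $\rho(w)=1$. Then $\ell(w)=0$, so $w=x^kz^l$ and $U^k\otimes U^l=1$. This forces $U^k$ and $U^l$ to be scalar. By \eqref{eq:powers} we get $[k]=[l]=0$, so $k=l=0$ and $w=1$.
\end{proof}

\section{The braid group and the automorphism group of the free group of rank two}\label{sec:consequences}

It remains to transfer Theorem~\ref{thm:degree} to the groups of the introduction. Denote by $\Mod^\pm(S_5)$ the mapping class group of the five-punctured sphere, orientation-reversing classes included.

\begin{thm}\label{thm:consequences}
Over any field $\Bbbk$, there are embeddings
\[
\Br_4\hookrightarrow\GL_{96}(\Lambda),\qquad\Aut(F_2)\hookrightarrow\GL_{192}(\Lambda)\qquad\text{and}\qquad\Mod^\pm(S_5)\hookrightarrow\GL_{960}(\Lambda).
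\]
In particular, these three groups are linear in every characteristic.
\end{thm}

Let $Z$ be the centre of $\Br_4$, which is infinite cyclic and generated by $(\sigma_1\sigma_2\sigma_3)^4$. We rely on the following known facts.
\begin{itemize}
\item The group $\Br_4/Z$ is isomorphic to the subgroup of $\Mod^\pm(S_5)$ consisting of the orientation-preserving classes that fix a given puncture. This subgroup has index $10$. The assignment
\[
x\mapsto\sigma_1^2,\qquad y\mapsto\sigma_2,\qquad z\mapsto\sigma_3^2
\]
identifies $A$ with the subgroup of orientation-preserving classes that fix three given punctures, which has index $12$ in $\Br_4/Z$. See Charney and Crisp \cite[Section~2]{CC05}, building on Allcock \cite{All02}.
\item The group $\Br_4/Z$ is isomorphic to a subgroup of index $2$ in $\Aut(F_2)$ \cite{DFG82}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}]
A representation induced from a faithful representation of a subgroup is faithful. Inducing $\rho$ therefore gives an embedding $\pi\colon\Br_4/Z\hookrightarrow\GL_{96}(\Lambda)$, and inducing $\pi$ gives the embeddings of $\Aut(F_2)$ and $\Mod^\pm(S_5)$.

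Let $\varepsilon\colon\Br_4\to\bZ$ be the abelianization map, given by $\varepsilon(\sigma_i)=1$. It is injective on $Z$, with $\varepsilon(Z)=12\bZ$. So the abelianization of $\Br_4/Z$ has order $12$, and $\det\pi$ takes values in the roots of unity. Consider the representation
\[
\Br_4\to\GL_{96}(\Lambda),\qquad\beta\mapsto a^{\varepsilon(\beta)}\,\pi(\beta Z).
\]
If $\beta$ lies in its kernel, taking determinants shows that $a^{96\varepsilon(\beta)}$ is a root of unity, so $\varepsilon(\beta)=0$. Then $\pi(\beta Z)=1$, so $\beta\in Z$, and finally $\beta=1$.

The last assertion follows by passing to the fraction field of $\Lambda$, which has the same characteristic as $\Bbbk$.
\end{proof}

\begin{cor}
If a group $G$ is linear in characteristic $p$, then so is every semidirect product $F_2\rtimes G$.
\end{cor}

\begin{proof}
Conjugation on $F_2$ and projection to $G$ define a homomorphism $F_2\rtimes G\to\Aut(F_2)\times G$. It is injective because $F_2$ has trivial centre. The target is linear in characteristic $p$, since any two fields of characteristic $p$ embed in a common one.
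\end{proof}

\end{document}
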